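# Quantum Polyhedra and the Closure Condition: Uniform Bounds and the Extremal Role of the Regular Tetrahedron

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minkowski's theorem says that area vectors which add up to zero describe a convex polyhedron. When the faces are quantized, this closure condition holds only with a certain probability. We determine that probability within an absolute factor, for all spins, all numbers of faces and all shapes, degenerate ones included. For total spin $m$ it is at least $\sqrt{27/8\pi}\,(m+9/4)^{-3/2}$, and the constant is optimal. For large even $m$, the regular tetrahedron is the unique polyhedron with the smallest closure probability. For large odd $m$ no tetrahedron is extremal, and we find the resulting correction to the minimum.

## 1 Introduction

A convex polyhedron is determined by the areas and normals of its faces, subject to one equation, the closure condition. Loop quantum gravity replaces each face by a spin [2]. The review of García-Islas [1] presents Minkowski's theorem, assigns a product state to the faces and obtains the discrete areas. It leaves aside the quantum version of closure, which asks that the total angular momentum vanish.

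This raises a question. If a classical polyhedron closes, how likely is its quantum state to close?

For a product of coherent states, this probability $\mathcal P$ is the squared norm of the coherent intertwiner of Livine and Speziale [3]. They found its leading asymptotics when the normals and the number of faces are fixed and all spins are scaled together. Collinear normals needed a separate formula. Franks and Walter [4] treat this scaling limit for general compact groups. Exact generating functions are given in [5].

Bounds for all spins follow from the theory of hafnians, through formula (5) below. Let $m$ be the total spin. Gurvits's inequality [6] gives $m^{3/2}\mathcal P\ge1/\sqrt\pi-o(1)$, and Friedland's bound [7] raises the constant to $\sqrt{e/2\pi}\approx0.658$. Mehrdad [8] has recently obtained hafnian bounds that are sharp for the all-ones matrix and for the complete graph. Neither matrix comes from a polyhedron when $m\ge3$.

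We go further in two ways.

* Theorem 2 turns the Livine–Speziale asymptotics into a two-sided inequality, valid for every polyhedron and every choice of spins. It gives the optimal constant $\sqrt{27/8\pi}\approx1.036$.
* Theorem 3 concerns the minimum of $\mathcal P$ over polyhedra with any number of faces. It identifies the minimizer exactly for large even $m$, and finds the parity correction for odd $m$.

We begin with the classical geometry that we need, and then turn to the quantum polyhedra.

## 2 Classical Polyhedra

A convex polyhedron with faces $f_1,\dots,f_k$, areas $A(f_i)$ and outward unit normals $\mathbf n_i$ satisfies

$$\sum_{i=1}^kA(f_i)\,\mathbf n_i=0.\tag{1}$$

**Theorem 1 (Minkowski; see [9]).** *Let distinct unit vectors $\mathbf n_i$ span $\mathbb R^3$, and let positive numbers $A(f_i)$ satisfy (1). Then they are the normals and areas of a convex polyhedron, which is unique up to translation.*

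We record the shape by the probability measure $\mu$ on $S^2$ whose mass at $\mathbf n_i$ is proportional to $A(f_i)$. Call a probability measure *closed* if $\int x\,d\mu=0$. We allow normals that do not span $\mathbb R^3$, and regard them as degenerate polyhedra. Put

$$M=\int xx^T\,d\mu(x),\qquad B=M-\tfrac13I,$$

and let $|B|$ be the Frobenius norm.

For $x\in S^2$ write $(X,Y,Z)=\sqrt3\,x$ and

$$\kappa(x)=1-XYZ .$$

This function is nonnegative. It vanishes exactly on the set $\mathcal T$ of four points with $X,Y,Z=\pm1$ and $XYZ=1$, the normals of a regular tetrahedron. Let $\tau$ be the uniform measure on $\mathcal T$. It is closed, it has $B=0$, and

$$\int(x\cdot y)^3\,d\tau(y)=\tfrac29\,(1-\kappa(x)).\tag{2}$$

The Hessian of $\kappa$ at a point of $\mathcal T$ is scalar, by threefold symmetry. It equals $6I$, because $XYZ$ is a spherical harmonic of degree 3. Thus $\kappa(x)$ is comparable to $\operatorname{dist}(x,\mathcal T)^2$. Define

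$$K=K(\mu)=\min_{R\in SO(3)}\int\kappa(Rx)\,d\mu(x),$$

and call $\mu$ *aligned* if the minimum is attained at $R=I$.

The first lemma is an instance of the linear programming method of Delsarte, Goethals and Seidel [10].

**Lemma 1.** *If $\mu$ is closed and $B=0$, then $\iint(x\cdot y)^3\,d\mu\,d\mu\le2/9$. Equality holds only for rotations of $\tau$.*

*Proof.* With $t=x\cdot y$ we have $\iint t=0$ and $\iint t^2=1/3$. Hence

$$0\le\iint(1-t)(t+\tfrac13)^2=\tfrac29-\iint t^3 .$$

In case of equality, distinct points of the support have inner product $-1/3$. They are therefore vertices of a regular tetrahedron, and closure forces four equal masses. ∎

**Lemma 2.** *There is an absolute constant $c$ such that every closed aligned $\mu$ and every $f\in C^2(S^2)$ satisfy*

$$\Big|\int f\,d(\mu-\tau)\Big|\le c\,\|f\|_{C^2}\,(|B|+K).$$

*Proof.* For $\xi\in\mathbb R^3$ let $\partial_\xi f(x)=\nabla f(x)\cdot(\xi\times x)$. Consider the functions $q+\partial_\xi\kappa$, where $q$ is a polynomial of degree at most 2 on $S^2$. The pairs $(q,\xi)$ form a space of dimension $9+3=12$. We claim that such a function can take any prescribed values and gradients on $\mathcal T$. These are 12 conditions, so it suffices to prove injectivity.

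Suppose that all values and gradients vanish. The gradient of $\partial_\xi\kappa$ at $u\in\mathcal T$ is $6\,\xi\times u$. Pairing the gradients with $\xi\times u$ and summing gives

$$4\int\partial_\xi q\,d\tau+6\sum_{u\in\mathcal T}|\xi\times u|^2=0 .$$

The integral is zero, because $\tau$ integrates quadratics as the uniform measure on $S^2$ does. So $\xi=0$.

Now write $q(x)=b((1,x),(1,x))$, with $b$ a symmetric bilinear form on $\mathbb R^4$. Since $q$ and its gradient vanish at $u$, we have $b((1,u),(1,x))=c_u(1-u\cdot x)$ for some number $c_u$. Symmetry of $b$ makes the four $c_u$ equal. The vectors $(1,u)$ form a basis, so $b$ is a multiple of the Lorentz form, and $q=0$ on $S^2$. The claim follows.

We can therefore write $f=q+\partial_\xi\kappa+\rho$, where $q$ and $\xi$ are $O(\|f\|_{C^2})$ and $|\rho|=O(\|f\|_{C^2}\,\kappa)$. The term $q$ contributes $O(\|f\|_{C^2}|B|)$. The term $\partial_\xi\kappa$ contributes zero, by alignment. The term $\rho$ contributes $O(\|f\|_{C^2}K)$. ∎

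The last lemma measures what is lost when $N$ equal units of area cannot be shared equally among four faces. Put

$$\beta(x)=\tfrac12\,(X+YZ,\;Y+ZX,\;Z+XY).$$

**Lemma 3.** *Let $N\equiv2\pmod4$ and $x_1,\dots,x_N\in S^2$. Then*

$$\mathcal E:=\Big|\sum_a\beta(x_a)\Big|^2+\sum_a\kappa(x_a)\ge2 .$$

*If $\kappa(x_a)\le7/16$ for all $a$, then $\mathcal E>5/2$.*

*Proof.* Each coordinate of $\beta$ lies in $[-1,1]$, since $|X|+|YZ|\le|X|+(3-X^2)/2\le2$.

Call $x$ *good* if $XYZ\ge0$. A good point has a sign vector $\sigma\in\{\pm1\}^3$ of product 1 with $\sigma_1X,\sigma_2Y,\sigma_3Z\ge0$. The arithmetic–geometric mean inequality gives $\sigma_i\beta_i\ge\sqrt{XYZ}$. Thus

$$\|\beta-\sigma\|_\infty\le\delta:=1-\sqrt{XYZ},\qquad\kappa=2\delta-\delta^2 .$$

Let $U=\sum\sigma_a$ and $\Delta=\sum\delta_a$, both sums being over the good points. Write $\Delta=l+d$, with $l$ an integer and $0\le d<1$. By concavity, the good points contribute at least $l+2d-d^2$ to $\sum\kappa$. If there are $n$ good points, each coordinate of $U$ has the parity of $n$, and the coordinates add up to $-n$ modulo 4.

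*All points are good.* Then $\|U\|_\infty\ge2$, so

$$\mathcal E\ge(2-\Delta)_+^2+l+2d-d^2 .$$

The right side is $4-2d$ for $l=0$, is $2$ for $l=1$, and is at least $2$ for $l\ge2$. If every $\kappa(x_a)\le7/16$, then every $\delta_a\le1/4$, and $\mathcal E\ge(2-\Delta)_+^2+\frac74\Delta\ge\frac{175}{64}>\frac52$.

*Some point is not good.* Such a point has $\kappa>1$. We may therefore assume that there is only one, say $x_1$, and that $\Delta<1$. Let $XYZ=-t$ at $x_1$, and put $\eta=1-\Delta$. Then

$$\mathcal E\ge2+\Big|\sum\beta\Big|^2+t-\eta^2 .$$

We are done if $t\ge\eta^2$, so assume $t<\eta^2$.

The coordinates of $U$ are odd. If $\|U\|_\infty\ge3$, then $|\sum\beta|\ge2-\Delta\ge\eta$, and we are done. Otherwise $U$ is a sign vector of product 1. After changing the signs of two axes if necessary, $U=(1,1,1)$. The $i$-th coordinate of $\sum\beta$ is then at least $\eta+\beta_i(x_1)$. So we may assume that all three $\beta_i(x_1)$ are negative.

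Permute the axes so that $(P,Q,R)=(|X|,|Y|,|Z|)$ at $x_1$ satisfies $P\ge Q\ge R$. Then $P\ge1\ge R$, and

$$0>8\beta_1\beta_2\beta_3=-(P-QR)(Q-PR)(R-PQ).$$

Since $P\ge QR$ and $R\le PQ$, we get $Q<PR$. Hence $R\le Q<\sqrt t$, and

$$|\beta_2|+|\beta_3|=\tfrac12(P-1)(Q+R)\le\sqrt t<\eta .$$

It follows that $|\sum\beta|^2\ge\frac12(2\eta-\sqrt t)^2$. Therefore $\mathcal E-2\ge(\eta-\sqrt t)^2+t/2>0$. ∎

## 3 Quantum Polyhedra

As in [1], each face carries the space $\mathbf L^2(S^2)=\bigoplus_jH_j$, and $H_j$ has quantum area $\sqrt{j(j+1)}$. A face of spin $j$ and normal $\mathbf n$ is represented by the coherent state $|j,\mathbf n\rangle$. This is the normalized harmonic $Y^j_j$, rotated to point along $\mathbf n$, and it has $\langle\mathbf J\rangle=j\mathbf n$. We also allow half-integer spins, provided that the total spin $m=\sum j_i\ge1$ is an integer.

Take a polyhedron with $A(f_i)=j_i$, so that $\sum j_i\mathbf n_i=0$. Its *closure probability* $\mathcal P$ is the probability of finding total angular momentum zero in the state $\bigotimes_i|j_i,\mathbf n_i\rangle$.

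Put $N=2m$, and list each $\mathbf n_i$ exactly $2j_i$ times, as $x_1,\dots,x_N$. Write elements of $SU(2)$ as $g=(g_0,\mathbf g)\in S^3$. Averaging over the group gives [3]

$$\mathcal P=\int_{S^3}\prod_{a=1}^N(g_0+i\,\mathbf g\cdot x_a)\,dg,\tag{3}$$

where $dg$ has total mass 1. Polyhedra of total spin $m$, with any number of faces, thus correspond to $N$-tuples of unit vectors with sum zero. Define

$$V=\frac12\sum_ij_i\,(I-\mathbf n_i\mathbf n_i^T)+\frac34I=\frac m2(I-M)+\frac34I .$$

**Theorem 2.** *Every polyhedron, degenerate or not, satisfies*

$$1\le\mathcal P\,\sqrt{8\pi\det V}\le1+\frac{12}{\lambda_{\min}(V)}\le17 .$$

*In particular,*

$$\mathcal P\ge\sqrt{\frac{27}{8\pi}}\,\Big(m+\frac94\Big)^{-3/2},\tag{4}$$

*and the constant $\sqrt{27/8\pi}$ cannot be increased.*

Without the term $\frac34I$, the quantity $(8\pi\det V)^{-1/2}$ is the asymptotic value found in [3]. Since $m\le\sum\sqrt{j_i(j_i+1)}$, the bound (4) also holds with $m$ replaced by the total quantum area.

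The proof reduces the problem to one axis at a time. It needs the following estimate. The positivity of $D$ below follows from the classical location of the mode [11]. The upper bound starts from the usual Fourier estimate, as in [12].

**Lemma 4.** *Let $S$ be a sum of independent Bernoulli variables, with integer mean $\ell$ and variance $v$. Put $\bar v=v+3/4$ and*

$$D(S)=\mathbb P(S=\ell)-\tfrac12\,\mathbb P(S=\ell-1)-\tfrac12\,\mathbb P(S=\ell+1).$$

*Then $1\le\sqrt{8\pi}\,\bar v^{3/2}D(S)\le1+12/\bar v$.*

*Proof.* The case $v=0$ is immediate. After discarding constant summands, we may assume that the success probabilities $p_a=1-q_a$ lie in $(0,1)$. The entire function $F(w)=\mathbb E\,e^{w(S-\ell)}$ gives

$$D=\frac1\pi\operatorname{Im}\int_0^{i\pi}F(w)(1-\cosh w)\,dw .$$

*Upper bound.* We have $|F(i\theta)|\le e^{-v(1-\cos\theta)}$. Substituting $s=1-\cos\theta$ gives

$$D\le\frac1{\pi\sqrt2}\int_0^2s^{1/2}e^{-\bar vs}\,\Omega(s)\,ds,\qquad\Omega(s)=e^{3s/4}(1-s/2)^{-1/2}.$$

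The function $(\Omega-1)/s$ increases, because $\Omega$ has positive Taylor coefficients. Its mean for the measure $s^{3/2}ds$ on $[0,2]$ is at most $\frac58(\pi e^{3/2}-\frac43)<8$. Since $e^{-\bar vs}$ decreases, Chebyshev's integral inequality gives

$$D\le\frac{\Gamma(3/2)\,\bar v^{-3/2}+8\,\Gamma(5/2)\,\bar v^{-5/2}}{\pi\sqrt2}=\frac{1+12/\bar v}{\sqrt{8\pi}\,\bar v^{3/2}} .$$

*Lower bound.* We move to the path of steepest descent. For $w=r+i\theta$ with $0<\theta<\pi$, write $F=e^h$, where

$$h(w)=\sum_a\big[\log(q_a+p_ae^w)-p_aw\big].$$

The imaginary part of the $a$-th term has positive derivative in $r$. It vanishes when

$$e^r=\frac{q_a\sin p_a\theta}{p_a\sin q_a\theta}.$$

Hence $\operatorname{Im}h=0$ on a smooth curve $r=r(\theta)$, which lies between the smallest and the largest of these values of $r$. In particular $r(\theta)$ is bounded. Since $\sin\theta/\theta$ decreases on $(0,\pi)$, we also have

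$$|r(\theta)|\le\log(\theta/\sin\theta).$$

On the curve write $h=-\varphi(\theta)$, so that $\varphi(0)=0$. With $\zeta=1/(e^w-1)$ we have

$$h'(w)=\sum_a\frac{p_aq_a}{\zeta+p_a},\qquad-\operatorname{Im}\zeta=\frac{\sin\theta}{2(\cosh r-\cos\theta)}>0 .$$

The Cauchy–Schwarz inequality gives $\operatorname{Im}h'\ge|\operatorname{Im}\zeta|\,|h'|^2/v>0$. Taking imaginary parts in $dw/d\theta=-\varphi'/h'$ gives $\varphi'=|h'|^2/\operatorname{Im}h'$. Therefore

$$0<\varphi'\le\frac{2v(\cosh r-\cos\theta)}{\sin\theta}\le v\varphi_0',\qquad\varphi_0=1+\log\frac\theta{\sin\theta}-\theta\cot\theta,$$

and so $\varphi\le v\varphi_0$. The bound on $r$ also gives

$$\chi:=\operatorname{Im}(w-\sinh w)=\theta-\cosh r\sin\theta\;\ge\;\chi_0:=\frac{\theta^2-\sin^2\theta}{2\theta}.$$

The function $\chi_0$ increases, since $2\chi_0'=(\sin\theta/\theta-\cos\theta)^2+\sin^2\theta$.

The integrand $F(w)(1-\cosh w)$ is real on the line $\operatorname{Im}w=\pi$. We may therefore compute $D$ along our curve, letting $\theta\to\pi$. An integration by parts, using $\chi\ge\chi_0$ and $\varphi'>0$, yields

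$$\pi D=\int_0^\pi e^{-\varphi}\,d\chi\ge\int_0^\pi e^{-\varphi}\,d\chi_0\ge\int_0^\pi e^{-v\varphi_0}\,d\chi_0 .$$

The curve $z=(\theta/\sin\theta)e^{i\theta}$, $|\theta|<\pi$, is a Hankel contour. On it, $z-1-\log z=-\varphi_0$ and $\operatorname{Im}(\log z-\frac12(z-z^{-1}))=\chi_0$. Hankel's formula for $1/\Gamma$ now gives

$$D\ge\frac1{2\pi i}\int e^{v(z-1)}z^{-v}\Big(1-\frac{z+z^{-1}}2\Big)\frac{dz}z=\frac{v^ve^{-v}}{2\,\Gamma(v+2)} .$$

It remains to bound the gamma function. We claim that $\Gamma(v+1)\le\sqrt{2\pi(v+1/4)}\,v^ve^{-v}$. Let $\gamma(v)$ be the logarithm of the left side divided by the right side. It tends to 0 at infinity, by Stirling's formula. The difference $\gamma(v+1)-\gamma(v)$ has second derivative

$$\frac1{v(v+1)^2}-\frac{v+3/4}{(v+1/4)^2(v+5/4)^2}>0 .$$

Being convex with limit 0, this difference is nonnegative. So $\gamma(v)\le\gamma(v+n)\to0$, which proves the claim. The lower bound follows from $(v+1)^2(v+1/4)\le\bar v^3$. ∎

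*Proof of Theorem 2.* For $\omega\in S^2$, let $S_\omega$ be a sum of independent Bernoulli variables with probabilities $(1+\omega\cdot x_a)/2$. By closure its mean is the integer $m$. Its variance satisfies $v+3/4=\omega^TV\omega$.

Put $g=(\cos\frac\theta2,\ \omega\sin\frac\theta2)$ in (3), with $0\le\theta\le2\pi$. The integrand becomes $\mathbb E\,e^{i\theta(S_\omega-m)}$. The Haar measure becomes $\frac1{2\pi}(1-\cos\theta)\,d\theta\,d\omega$, where $d\omega$ has mass 1. Hence

$$\mathcal P=\int_{S^2}D(S_\omega)\,d\omega .$$

The formula for the volume of an ellipsoid gives $\int(\omega^TV\omega)^{-3/2}d\omega=(\det V)^{-1/2}$. The two-sided bound follows from this, Lemma 4 and $\lambda_{\min}(V)\ge3/4$.

Since $\operatorname{tr}V=m+9/4$, the arithmetic–geometric mean inequality gives (4). For regular tetrahedra $V=(m/3+3/4)I$, so the upper bound shows that the constant is optimal. ∎

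The link with hafnians comes from replacing $g$ in (3) by a standard Gaussian vector. Wick's formula gives

$$\mathcal P=\frac{\operatorname{haf}\,(1-x_a\cdot x_b)_{a,b}}{2^m\,(m+1)!}.\tag{5}$$

The matrix $(1-x_a\cdot x_b)/N$ is doubly stochastic and has one positive eigenvalue. The constants quoted in the introduction come from applying [6, 7] to it.

Which polyhedron is the least likely to close? Theorem 2 favours $B=0$, but it does not distinguish the tetrahedron from the cube or from a nearly round polyhedron. Let $\mathcal P_{\min}(m)$ be the minimum over all polyhedra of total spin $m$. It is attained, by compactness.

**Theorem 3.** *There are constants $m_0$ and $\alpha$ with the following properties.*

*(a) For even $m\ge m_0$, the only minimizer, up to rotation, is the regular tetrahedron with four spins $m/4$. With $s=m/2$,*

$$\mathcal P_{\min}(m)=\Big(\frac23\Big)^m\frac{(s!)^2}{(m+1)!}\sum_{s_1+s_2+s_3=s}\Big(\frac{s!}{s_1!\,s_2!\,s_3!}\Big)^2 .$$

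*(b) For odd $m\ge m_0$, every minimizer has at least five faces.*

*(c) As $m\to\infty$,*

$$\mathcal P_{\min}(m)=\sqrt{\frac{27}{8\pi}}\;m^{-3/2}\Big(1-\frac5{4m}+\frac{\alpha+\frac14\mathbf 1_{m\text{ odd}}}{m^2}+o(m^{-2})\Big).$$

When $4$ divides $m$, the minimizer in (a) has integer spins, so it belongs to the model of [1].

To prepare the proof, let $\mathcal C$ be the convex set of closed measures with $|B|\le1/6$. They satisfy $M\le I/2$. For $\mu\in\mathcal C$, $\varepsilon=N^{-1/2}$ and $z\in\mathbb R^3$, define

$$L(z,x)=N\big[\log(1+i\varepsilon z\cdot x)-i\varepsilon z\cdot x\big],$$

$$W_\mu(z)=(1+\varepsilon^2|z|^2)^{-2-N/2}\exp\int L(z,x)\,d\mu(x),\qquad Q_N(\mu)=\int_{|z|\le\sqrt N}W_\mu(z)\,dz .$$

The number $Q_N(\mu)$ is real and rotation invariant. It is defined for every $\mu\in\mathcal C$, whatever its masses. The substitution $\mathbf g/g_0=\varepsilon z$ in (3) gives

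$$\mathcal P=\frac{Q_N(\mu)}{\pi^2N^{3/2}}+T_N(x_1,\dots,x_N),\tag{6}$$

where $T_N$ is the part of (3) with $g_0^2<1/2$. The arithmetic–geometric mean inequality and $M\le I/2$ give

$$|T_N|\le(3/4)^{N/2},\qquad|W_\mu(z)|\le e^{-|z|^2/8}\quad(|z|\le\sqrt N).$$

In the norm of $C^2(S^2)$ in the variable $x$, we have

$$L=\tfrac12(z\cdot x)^2-\tfrac{i\varepsilon}3(z\cdot x)^3-\tfrac{\varepsilon^2}4(z\cdot x)^4+O(\varepsilon^3|z|^5).\tag{7}$$

The analogous bounds hold for shorter truncations. Put $m_n(z)=\int(z\cdot x)^n\,d\mu$. Taylor's theorem in $\varepsilon$ gives

$$W_\mu=e^{-z^T(I-M)z/2}\Big[1-\frac{i\varepsilon}3m_3+\varepsilon^2\Big(\frac{|z|^4}4-2|z|^2-\frac{m_4}4-\frac{m_3^2}{18}\Big)\Big]+O(\varepsilon^3).\tag{8}$$

Here, and at every higher order, the remainder carries a factor $e^{-|z|^2/8}$ times a polynomial in $|z|$, uniformly on $\mathcal C$. Integrating,

$$Q_N(\mu)=\frac{(2\pi)^{3/2}}{\sqrt{\det(I-M)}}+\frac{Q^{(1)}(\mu)}N+O(N^{-3/2}),\tag{9}$$

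where $Q^{(1)}$ is weakly continuous.

If $B=0$, the Gaussian in (8) has mass $(3\pi)^{3/2}$ and covariance $\frac32I$. For this Gaussian,

$$\mathbb E\,(z\cdot x)^3(z\cdot y)^3=\tfrac{27}8\big(6(x\cdot y)^3+9\,x\cdot y\big).\tag{10}$$

Consequently, when $B=0$,

$$Q^{(1)}(\mu)=-(3\pi)^{3/2}\Big(\frac94+\frac98\iint(x\cdot y)^3\,d\mu\,d\mu\Big).\tag{11}$$

Odd powers of $\varepsilon$ in (8) integrate to zero. Carrying the expansion further for $\tau$, we obtain a constant $\alpha$ such that

$$Q_N(\tau)=(3\pi)^{3/2}\Big(1-\frac5{2N}+\frac{4\alpha}{N^2}+O(N^{-3})\Big).\tag{12}$$

An additive expansion cannot identify an exact minimizer. For that we need an estimate whose error vanishes at the tetrahedron.

**Lemma 5.** *Uniformly for $\mu\in\mathcal C$ and large $N$,*

$$\frac{Q_N(\mu)}{Q_N(\tau)}-1=\Big(1+O\big(\varepsilon+|B|+\sqrt K\big)\Big)\Big(\frac9{16}|B|^2+\frac K{2N}\Big).$$

*Proof.* Align $\mu$, and put $\nu=\mu-\tau$. Taylor's formula along the segment $\tau+s\nu$ gives

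$$Q_N(\mu)-Q_N(\tau)=\int f_N\,d\nu+\int_0^1(1-s)\int W_{\tau+s\nu}\,\Lambda^2\,dz\,ds,$$

where

$$f_N(x)=\int W_\tau(z)L(z,x)\,dz,\qquad\Lambda(z)=\int L(z,x)\,d\nu(x).$$

Insert (7) into $f_N$. The quadratic term gives a quadratic form that is invariant under the rotations of the tetrahedron. It is therefore exactly constant on $S^2$. The quartic term gives a constant plus $O(\varepsilon^3)$, by (8). By (8), (10) and (2), the cubic term gives

$$-\frac{\varepsilon^2}9\int e^{-|z|^2/3}\,m_3(z)\,(z\cdot x)^3\,dz+O(\varepsilon^3)=(3\pi)^{3/2}\,\frac{\kappa(x)-1}{2N}+O(\varepsilon^3),$$

where $m_3$ is computed for $\tau$. Thus

$$f_N=\text{const}+(3\pi)^{3/2}\frac\kappa{2N}+\rho_N,\qquad\|\rho_N\|_{C^2}=O(\varepsilon^3).$$

The remainder $\rho_N$ has tetrahedral symmetry. It takes a single value on $\mathcal T$ and has zero gradient there. It therefore differs from that value by $O(\varepsilon^3\kappa)$, and

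$$\int f_N\,d\nu=(3\pi)^{3/2}\,\frac K{2N}\,(1+O(\varepsilon)).$$

For the second term, Lemma 2 and (7) give

$$\Lambda=\tfrac12z^TBz+O\big(\varepsilon|z|^3(|B|+K)\big).$$

Since $B$ is traceless, (8) gives

$$\int W_{\tau+s\nu}\,(z^TBz)^2\,dz=(3\pi)^{3/2}\,\tfrac92\,|B|^2\,(1+O(\varepsilon+|B|)).$$

After multiplication by $\frac14\int_0^1(1-s)\,ds=\frac18$, this produces the coefficient $9/16$. The remaining error is $O(\varepsilon|B|^2+\varepsilon|B|K+K^2/N)$. Because $2\varepsilon|B|K\le\sqrt K\,(|B|^2+K/N)$, this error has the required size. Dividing by (12) finishes the proof. ∎

*Proof of Theorem 3.*

**Comparison polyhedra.** For even $m$, let $\tau_N=\tau$.

For odd $m$, take four faces of spin $(m-1)/4$ with normals $(\pm b_1,\pm b_2,\pm b_2)$, using an even number of minus signs. Here

$$b_1^2=\frac{N-6}{3(N-2)},\qquad b_1^2+2b_2^2=1 .$$

Add two faces of spin $1/2$ with normals $(\pm1,0,0)$, and call the resulting measure $\tau_N$. This polyhedron is a tetrahedron with two opposite edges bevelled. The four main normals are within $O(1/N)$ of $\mathcal T$, so $K(\tau_N)\le(2+o(1))/N$.

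In both cases $\tau_N$ is closed, has $B=0$, and converges to $\tau$.

**Minimizers approach the tetrahedron.** Let $\mu_N$ be a minimizer. Apply the lower bound of Theorem 2 to $\mu_N$ and the upper bound to $\tau_N$. This shows that $\mu_N$ has $\det V\ge(1-o(1))(m/3)^3$. Since $\operatorname{tr}V=m+9/4$, we get $B\to0$. So $\mu_N\in\mathcal C$ for large $N$.

The first term of (9) is smallest when $B=0$. Hence (6) and (9) imply $Q^{(1)}(\mu_N)\le Q^{(1)}(\tau)+o(1)$. By (11) and Lemma 1, every weak limit of $\mu_N$ is a rotation of $\tau$. Thus $K(\mu_N)\to0$, and the error factor in Lemma 5 is $1+o(1)$. From now on $\mu_N$ is aligned, so that $\mu_N\to\tau$.

**Even $m$.** Minimality, (6) and Lemma 5 give $K=O(N^{5/2}(3/4)^{N/2})$. Let $x_a^0$ be the point of $\mathcal T$ nearest to $x_a$, and let $d_a$ be their distance. Then $\sum d_a^2=O(NK)$ is exponentially small.

The vector $\sum x_a^0$ lies in $\mathbb Z^3/\sqrt3$, and by closure it tends to zero. It is therefore zero for large $N$. So each point of $\mathcal T$ occurs exactly $N/4$ times among the $x_a^0$.

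We must still compare the terms $T_N$. Each partial gradient of $T_N$ vanishes at $(x_a^0)$, because the rotation by $2\pi/3$ about $x_a^0$ permutes the other points. Move each $x_a^0$ to $x_a$ along a geodesic, in unit time. Along the way, the second moment matrix of any $N-2$ of the points is at most $I/2$. The second derivative of $T_N$ along this path is therefore at most $(\sum d_a)^2(3/4)^{(N-2)/2}$ in absolute value. Hence

$$|T_N(x)-T_N(x^0)|=O\big(N^2(3/4)^{N/2}K\big).$$

With (6) and Lemma 5, this gives constants $c_1,c_2>0$ such that

$$0\ge\mathcal P(\mu_N)-\mathcal P(\tau)\ge\big(c_1N^{-5/2}-c_2N^2(3/4)^{N/2}\big)K .$$

For large $N$ this forces $K=0$, that is, $\mu_N=\tau$.

To find the value, use (5). The nonzero entries of the matrix equal $4/3$, and they form the complete four-partite graph with parts of size $s$. A perfect matching that sends $s_1,s_2,s_3$ edges from the first part to the other three can be chosen in $(s!)^4/(s_1!s_2!s_3!)^2$ ways. This proves (a). Formula (12) gives (c) for even $m$.

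**Odd $m$.** By closure, $\sum_a\beta(x_a)=\frac32N\,(B_{23},B_{31},B_{12})$, whose squared length is at most $\frac98N^2|B|^2$. Also $\sum_a\kappa(x_a)=NK$. Lemma 3 therefore gives

$$\frac9{16}|B|^2+\frac K{2N}\ge\frac{\mathcal E}{2N^2}\ge\frac1{N^2}.$$

For $\tau_N$ the left side is at most $(1+o(1))/N^2$. By (6) and Lemma 5,

$$\mathcal P_{\min}(m)=\frac{Q_N(\tau)}{\pi^2N^{3/2}}\Big(1+\frac{1+o(1)}{N^2}\Big).$$

Together with (12), this proves (c).

The same argument shows that $\mathcal E\to2$ for the minimizers. By the last part of Lemma 3, some normal has $\kappa>7/16$ when $N$ is large. Since $\mu_N\to\tau$, there is also a normal close to each of the four points of $\mathcal T$. This proves (b). ∎

## 4 Conclusions

Minkowski's condition has a quantitative quantum counterpart. Whenever the classical area vectors close, the quantum state closes with probability $(8\pi\det V)^{-1/2}$, up to a factor between 1 and 17. This one expression covers small spins, arbitrarily many faces, and the passage from solid polyhedra to collinear normals.

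The regular tetrahedron is singled out in two stages. The leading order selects the shapes with isotropic second moments, and the next order selects the tetrahedron among them. For odd total spin, the minimum is attained up to relative error $o(m^{-2})$ by a tetrahedron with two bevelled edges.

Two questions remain. We have not computed the threshold $m_0$, and we do not know whether the regular tetrahedron is the minimizer for every even $m$. For odd $m$ we have found the size of the parity correction, but not the exact minimizer.
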